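# Diffusivity of directed polymers in weak disorder from Jensen's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the invariance principle for directed polymers in the whole weak disorder phase, assuming only that the weights are i.i.d., nonnegative and of mean one. The proof applies Jensen's inequality to one explicit bounded function. It needs no correlation inequality, no uniform integrability and no zero–one law.

## 1. The theorem

Let $X$ be the simple random walk on $\mathbb Z^d$ started at $0$, with law $P$ and expectation $E$. Interpolate it linearly and set $X^{(n)}_t=X_{nt}/\sqrt n$ for $t\in[0,1]$. Let $B$ be a Brownian motion with covariance $\frac1d I_d$, with expectation $\mathbf E$. Both are random elements of $C_0([0,1])$, the space of continuous paths in $\mathbb R^d$ started at $0$, with the uniform norm.

Let $(\zeta_{k,x})_{k\ge1,\,x\in\mathbb Z^d}$ be i.i.d. nonnegative weights of mean $1$, with law $\mathbb P$ and expectation $\mathbb E$. For a bounded measurable function $f$ of the path, put
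$$
W_n(f)=E\Big[f(X)\prod_{i=1}^n\zeta_{i,X_i}\Big],\qquad W_n=W_n(1).
$$
When $W_n>0$, the polymer measure $P_n^\zeta$ is defined by $E_n^\zeta[f]=W_n(f)/W_n$.

The sequence $(W_n)$ is a nonnegative martingale, so it converges almost surely to a finite limit $W_\infty$. Since $W_n=0$ implies $W_{n+1}=0$, all the polymer measures are defined on $\{W_\infty>0\}$.

**Theorem.** *Assume $\mathbb P(W_\infty>0)>0$, and let $\mathbb P'=\mathbb P(\,\cdot\mid W_\infty>0)$. For every bounded continuous $\varphi:C_0([0,1])\to\mathbb R$,*
$$
E_n^\zeta\big[\varphi(X^{(n)})\big]\longrightarrow \mathbf E[\varphi(B)]\qquad\text{in }\mathbb P'\text{-probability.}
$$

This is the main theorem of Lacoin [6], with the same hypotheses and conclusion.

## 2. Previous work and what is new

Imbrie and Spencer [4] and Bolthausen [1] proved diffusivity for small disorder in dimension $d\ge3$. Comets and Yoshida [3] proved the theorem in the whole weak disorder phase, for weights with all positive and negative moments. Junk [5] gave another approach to the central limit theorem under additional assumptions.

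Lacoin [6] removed all moment assumptions beyond the mean. His proof is the simplest I know of, although I have not been able to search the recent literature. Besides Donsker's theorem, it has two components:

1. The inequality $\mathbb E|W_n(g)-W_m(g)|\le\mathbb E|W_n-W_m|$ for $0\le g\le1$, derived from the Harris–FKG inequality.
2. The convergence of $W_n$ in $L^1$. This is derived from Scheffé's lemma and the zero–one law $\mathbb E W_\infty\in\{0,1\}$, which in turn comes from decomposing $W_\infty$ over shifted environments.

**What is new** here is the proof. Both components are replaced by one observation: for $|f|\le1$, the bounded quantity
$$
G_n(f)=\exp\big(-(1+W_n)^2-W_n(f)^2\big)
$$
is convex in each weight separately.

Apart from the existence of $W_\infty$, which the statement already requires, and basic facts about convergence, we use only Jensen's inequality in one real variable and Donsker's theorem ($X^{(n)}\to B$ in law under $P$).

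## 3. The proof

**Lemma.** *If $|f|\le1$ and $m\le n$, then $\mathbb E\,G_m(f)\le\mathbb E\,G_n(f)$.*

*Proof.* Fix all the weights except one, $t=\zeta_{k,x}\ge0$, where $k\le n$. Then $W_n$ and $W_n(f)$ are affine functions of $t$, with respective slopes
$$
a=E\Big[\mathbf 1_{\{X_k=x\}}\prod_{i\le n,\ i\ne k}\zeta_{i,X_i}\Big],\qquad
b=E\Big[f(X)\,\mathbf 1_{\{X_k=x\}}\prod_{i\le n,\ i\ne k}\zeta_{i,X_i}\Big].
$$
Write $G_n(f)=e^{-q(t)}$. Since $|b|\le a$ and $|W_n(f)|\le W_n$,
$$
q'=2a(1+W_n)+2b\,W_n(f)\ge2a\ge 0,\qquad q''=2a^2+2b^2\le4a^2 .
$$
Hence $(e^{-q})''=\big((q')^2-q''\big)e^{-q}\ge0$. So $G_n(f)$ is convex in $t$, whatever the nonnegative values of the other weights.

By independence and Jensen's inequality, replacing a weight by its mean $1$ therefore cannot increase $\mathbb E\,G_n(f)$. Do this successively for the finitely many weights $\zeta_{k,x}$ with $m<k\le n$ and $|x|_1\le k$. This turns $G_n(f)$ into $G_m(f)$. $\square$

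*Proof of the theorem.* We may assume $|\varphi|\le\frac12$. Set $f_n(X)=\varphi(X^{(n)})-\mathbf E[\varphi(B)]$, so that $|f_n|\le1$.

Fix $m$. Replacing the first $m$ increments of $X$ by those of a given $m$-step path $\gamma$ moves $X^{(n)}$ by at most $2m/\sqrt n$. Donsker's theorem thus gives $E[f_n\mid (X_1,\dots,X_m)=\gamma]\to0$. Now $W_m(f_n)$ is a finite linear combination of these conditional expectations, with coefficients that do not depend on $n$. So $W_m(f_n)\to0$ as $n\to\infty$, for every environment.

By the lemma and bounded convergence, for $n\ge m$,
$$
0\le\mathbb E\big[G_n(0)-G_n(f_n)\big]\le\mathbb E\big[G_n(0)-G_m(f_n)\big]
\xrightarrow[n\to\infty]{}\mathbb E\big[e^{-(1+W_\infty)^2}-e^{-(1+W_m)^2}\big].
$$
The last expression tends to $0$ as $m\to\infty$, again by bounded convergence. Hence the nonnegative variable
$$
G_n(0)-G_n(f_n)=e^{-(1+W_n)^2}\big(1-e^{-W_n(f_n)^2}\big)
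$$
tends to $0$ in $L^1(\mathbb P)$. Its first factor has an almost surely positive limit, so $W_n(f_n)\to0$ in probability under $\mathbb P$, and therefore under $\mathbb P'$. Since $W_n\to W_\infty>0$ almost surely under $\mathbb P'$,
$$
E_n^\zeta\big[\varphi(X^{(n)})\big]-\mathbf E[\varphi(B)]=\frac{W_n(f_n)}{W_n}\longrightarrow0
\qquad\text{in }\mathbb P'\text{-probability.}\qquad\square
$$

## 4. Remarks

The proof above is complete and does not depend on this section.

**Where the function comes from.** The quantity $W_n^2-W_n(f)^2$ is also convex in each weight, since its second derivative is $2(a^2-b^2)\ge0$. For square-integrable weights, Jensen's inequality gives
$$
\mathbb E\big[W_n(f)^2\big]\le\mathbb E\big[W_m(f)^2\big]+\mathbb E\big[W_n^2\big]-\mathbb E\big[W_m^2\big].
$$
This proves the theorem when $(W_n)$ is bounded in $L^2$. The argument rests on two features of $W_n^2-W_n(f)^2$: it is convex in each weight, and for given $W_n$ it is strictly largest when $W_n(f)=0$. The function $G_n(f)$ has both features and is also bounded, so no question of integrability arises.

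**The by-product in [6].** The lemma also gives Lacoin's second result. With $\mathcal G_m=\sigma(X_{m+i}-X_m:\ i\ge0)$, it states that
$$
\lim_{m\to\infty}\ \sup_{A\in\mathcal G_m}\ \sup_{n\ge0}\ \mathbb E'\big|P_n^\zeta(A)-P(A)\big|=0 .
$$
Indeed, take $A\in\mathcal G_m$ and $f=\mathbf 1_A-P(A)$. For $n\le m$ we have $W_n(f)=0$, by independence of the increments. For $n\ge m$ the lemma then gives
$$
\mathbb E\big[G_n(0)-G_n(f)\big]\le\mathbb E\big[G_n(0)-G_m(0)\big].
$$
Along any choice of $A_m\in\mathcal G_m$ and $n_m\ge m$, the right side tends to $0$ as $m\to\infty$. As in Section 3, $P^\zeta_{n_m}(A_m)-P(A_m)\to0$ in $\mathbb P'$-probability. This difference is bounded, so it also tends to $0$ in $L^1(\mathbb P')$, which proves the claim.

**Credit for ideas.** The plan of comparing time $n$ with an earlier time $m$, uniformly in the test function, and then applying Donsker's theorem is taken from [6]. Applying Jensen's inequality one coordinate at a time is a standard device in convex comparison. The relation $|b|\le a$ is a form of differential subordination, and looking for a function that is convex along such directions is in the spirit of Burkholder's method [2]. No result of [2] or [6] is used. I do not recall seeing the function $G_n(f)$ or this proof elsewhere.

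## References

1. E. Bolthausen, *A note on the diffusion of directed polymers in a random environment*, Comm. Math. Phys. 123 (1989).
2. D. L. Burkholder, *Boundary value problems and sharp inequalities for martingale transforms*, Ann. Probab. 12 (1984).
3. F. Comets and N. Yoshida, *Directed polymers in random environment are diffusive at weak disorder*, Ann. Probab. 34 (2006).
4. J. Z. Imbrie and T. Spencer, *Diffusion of directed polymers in a random environment*, J. Stat. Phys. 52 (1988).
5. S. Junk, *The central limit theorem for directed polymers in weak disorder, revisited*, arXiv preprint (2021).
6. H. Lacoin, *A short proof of diffusivity for the directed polymers in the weak disorder phase*, arXiv preprint (October 2024).
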